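# Degenerate Verma modules over the odd series of linearly compact Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the degenerate Verma modules over the six odd series $HO$, $SHO$, $\widetilde{SHO}$, $KO$, $SKO$, $\widetilde{SKO}$ of simple linearly compact Lie superalgebras, for all values of the parameters. All degeneracy is caused by three operators: the exterior derivative, its adjoint, and the odd Laplacian. In at least three even variables we also realize the irreducible quotients as images of explicit morphisms and compute the homology of the two de Rham type complexes.

## 1. Introduction

The exterior derivative of formal differential forms commutes with the Lie algebra $W(n)$ of formal vector fields. Dualizing, one gets a complex of $W(n)$-modules induced from irreducible $\mathfrak{gl}_n$-modules. Rudakov [R] proved that this complex is the only source of reducibility among such induced modules.

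The same question arises for every simple infinite-dimensional linearly compact Lie superalgebra $L$ over $\mathbb C$. Kac's list [K] contains five exceptional members, four even series $W,S,H,K$, and the six odd series named in the abstract. Let $L_{\ge j}$ be the principal filtration of $L$, and let $V$ be a finite-dimensional irreducible module over $L_0=L_{\ge0}/L_{\ge1}$. The *Verma module*
$$M(V)=U(L)\otimes_{U(L_{\ge 0})}V$$
is called *degenerate* if it is reducible.

The exceptional cases are settled in [KR], [BKL], [CCK2], [CCK3] and [CCK4]. The even series were studied by Bernstein, Leites and Shmelev (see the survey [GLS]), and in one even variable also in [BKLR] and [BKL]. For the odd series, Kochetkov computed singular vectors in several short papers, among them [Ko1], on $KO$ and its divergence-free subalgebra, and [Ko2]. Shmelev [Sh] treated $SKO(2,3;\beta)$, realized as a deformation of $H(2,2)$. We have not been able to compare our statements with these papers in detail, and we claim no priority for the list of degenerate modules in the cases they cover. We know of no treatment of $SKO(n,n+1;\beta)$ for $n\ge3$ and arbitrary $\beta$, of the two deformed series, or of the homology of the complexes.

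Here we treat all six series at once. Let $P_k$ be the space of constant $k$-forms modulo those annihilated by the odd symplectic form, and let $\delta$ be the supertrace character. Our main result, Theorem 6.2, says that **$M(V)$ is degenerate exactly when $V$ is $P_k^*$ with $k\geq0$, or $P_k\otimes\mathbb C_\delta$ with $k\ge1$, or a half-density module.** No value of $n$ or $\beta$ is exceptional.

We do not solve equations for singular vectors. We apply products of exponential Hamiltonians to a submodule and extract a leading coefficient, which gives one cubic relation on $V$. The remaining central character is then determined by counting roots of a polynomial of degree at most two. The first step is a variant of the differentiators of Billig and Futorny [BF] and of the leading-term arguments of [BDK]. The same cubic relation explains the list obtained for $E(4,4)$ in [CCK3] (Remark 6.3).

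Sections 2 and 3 describe the Lie superalgebras and their $L_0$-modules. Section 4 constructs the morphisms, and Sections 5 and 6 prove the classification. In Sections 7 and 8 we assume $n\ge3$ and determine the irreducible quotients and the homology. The latter is the analogue for these series of the problem posed in [CCK3].

Modules are $\mathbb Z/2$-graded and are considered up to parity reversal.

## 2. The Lie superalgebras of the odd series

We recall the definitions from [K] and [CK]. Take even variables $x_1,\dots,x_n$ and odd variables $\xi_1,\dots,\xi_n,\tau$. Put
$$\Delta=\sum_i\partial_{x_i}\partial_{\xi_i},\qquad \mathcal E=\sum_i(x_i\partial_{x_i}+\xi_i\partial_{\xi_i}),\qquad \Phi=\sum_i x_i\xi_i .$$

The Lie superalgebra $KO(n,n+1)$ consists of the formal vector fields that multiply $\gamma=d\tau+\sum(\xi_idx_i+x_id\xi_i)$ by a function. They are written $X_f$, with $f$ a formal series of the opposite parity. We have $[X_f,X_g]=X_{[f,g]}$, where
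$$[f,g]=(2-\mathcal E)f\,\partial_\tau g+(-1)^{p(f)}\partial_\tau f\,(2-\mathcal E)g-\sum_i\big(\partial_{x_i}f\,\partial_{\xi_i}g+(-1)^{p(f)}\partial_{\xi_i}f\,\partial_{x_i}g\big).$$
The odd element $\partial=\frac12X_1$ satisfies $[\partial,X_f]=X_{\partial_\tau f}$. Its centralizer, modulo $\mathbb C\partial$, is $HO(n,n)$, the Lie superalgebra of vector fields in $x,\xi$ that preserve $\omega=\sum dx_id\xi_i$.

Define $SHO'(n,n)\subset HO(n,n)$ by $\Delta f=0$, and $SKO'(n,n+1;\beta)\subset KO(n,n+1)$ by
$$\Delta f+(\mathcal E-n\beta)\partial_\tau f=0 .$$
Their derived algebras $SHO$ and $SKO$ are obtained by forbidding at most one monomial in $f$. This monomial is $\xi_1\cdots\xi_n$ for $SHO$ and for $\beta=(n-2)/n$, and it is $\tau\xi_1\cdots\xi_n$ for $\beta=1$.

The principal grading is given by $\deg x_i=\deg\xi_i=1$, $\deg\tau=2$ and $\deg X_f=\deg f-2$.

Finally, $\widetilde{SHO}(n,n)\subset HO(n,n)$ for even $n$, and $\widetilde{SKO}(n,n+1)\subset KO(n,n+1)$ for odd $n$, are the stabilizers of deformed volume elements. We use only that their associated graded algebras are $SHO'(n,n)$ and $SKO(n,n+1;\frac{n+2}n)$.

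Throughout, $L$ is one of the following:

- $HO(n,n)$, $KO(n,n+1)$ or $SKO(n,n+1;\beta)$, with $n\ge2$ and $(n,\beta)\ne(2,0)$;
- $SHO(n,n)$, $\widetilde{SHO}(n,n)$ or $\widetilde{SKO}(n,n+1)$, with $n\ge3$.

The omitted simple algebras $KO(1,2)$, $SKO(2,3;0)$ and $\widetilde{SHO}(2,2)$ are isomorphic to $W(1,1)$, $HO(2,2)$ and $H(2,1)$, respectively.

We write $G$ for the ambient algebra $HO$ or $KO$. If $G=HO$ we put $\partial=0$. The space $G_{-1}$ has an even basis $p_i=\pm X_{\xi_i}$ and an odd basis $\theta_i=\pm X_{x_i}$. We set
$$R=S(G_{-1})=\mathbb C[p]\otimes\Lambda(\theta),$$
and we also write $\Delta$ for $\sum p_i\theta_i\in R$.

Let $\mathfrak s=\mathfrak{spe}(n)$ be the space of all $X_f$ with $f$ quadratic in $x,\xi$ and $\Delta f=0$. Then:

- $HO_0=\mathfrak{pe}(n)=\mathfrak s\oplus\mathbb CX_\Phi$;
- $KO_0=\mathfrak{pe}(n)\oplus\mathbb CX_\tau$, where $X_\tau$ is the grading element;
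- $L_0=\mathfrak s$ for $SHO$ and $\widetilde{SHO}$;
- $L_0=\mathfrak s\oplus\mathbb CX_{\tau+\beta\Phi}$ for $SKO$ and $\widetilde{SKO}$.

## 3. Irreducible $\mathfrak{spe}(n)$-modules

Let $\Omega=\Lambda(\eta)\otimes\mathbb C[u]=\bigoplus\Omega^k$, where $\eta_i=dx_i$ and $u_i=d\xi_i$. It is a $G_0$-module. Up to signs, the elements $X_f$ with $f=x_i\xi_j,\ x_ix_j,\ \xi_i\xi_j$ act as
$$e_{ij}=\eta_i\partial_{\eta_j}-u_j\partial_{u_i},\qquad b_{ij}=\eta_i\partial_{u_j}+\eta_j\partial_{u_i},\qquad a_{ij}=u_i\partial_{\eta_j}-u_j\partial_{\eta_i}.$$
The $b$'s anticommute, and so do the $a$'s. Moreover,
$$[b_{ij},a_{kl}]=\delta_{jk}e_{il}+\delta_{ik}e_{jl}-\delta_{jl}e_{ik}-\delta_{il}e_{jk},\qquad [e_{ij},a_{kl}]=-\delta_{ik}a_{jl}-\delta_{il}a_{kj}.\tag{3.1}$$
So $\mathfrak s=\mathfrak b\oplus\mathfrak{sl}_n\oplus\mathfrak a$ is $\mathbb Z$-graded, where $\mathfrak b$ and $\mathfrak a$ are the spans of the $b$'s and of the $a$'s.

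The $\mathfrak{sl}_n$-module $\Lambda^2\mathfrak b=\Lambda^2S^2\mathbb C^n$ is irreducible. Hence, if one nonzero element of it annihilates a module $V$, then $\mathfrak b^2V=0$.

The next lemma is standard (cf. [Se]).

**Lemma 3.1.** *A finite-dimensional irreducible $L_0$-module $V$ is irreducible over $\mathfrak s$ and extends to $G_0$. The $\mathfrak{sl}_n$-module $V^{\mathfrak b}$ is irreducible, and it determines $V$ up to a character of $L_0/\mathfrak s$.*

*Proof.* An irreducible $\mathfrak s$-module $V$ is a quotient of a graded Kac module $\Lambda(\mathfrak a)\otimes F$. The radical of a finite-dimensional graded algebra is graded, so $V$ admits a grading. Any homogeneous irreducible $F\subset V^{\mathfrak b}$ satisfies $V=\Lambda(\mathfrak a)F$, and so $F$ is the extreme component of $V$. Thus $V^{\mathfrak b}=F$, and $V$ is the unique graded irreducible quotient of the Kac module.

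The elements $X_\Phi$ and $X_\tau$ act on $\mathfrak s$ by multiples of the degree. An irreducible $L_0$-module is therefore such a graded quotient, on which the remaining elements of $L_0$ act by affine functions of the degree. ∎

Multiplication by $\omega=\sum\eta_iu_i$ is a Koszul differential on $\Omega$, so $\ker\omega=\omega\Omega\oplus\mathbb C\eta_1\cdots\eta_n$. Define
$$P=\bigoplus_kP_k=\Omega/\ker\omega .$$

**Proposition 3.2.** *The $\mathfrak s$-modules $P_k$ are irreducible, and*
$$P_k^{\mathfrak b}=\Lambda^k\mathbb C^n\ \ (k\le n-1),\qquad P_k^{\mathfrak b}=S^{k-n+2}\mathbb C^{n*}\ \ (k\ge n-1),\qquad (P_k^*)^{\mathfrak b}=S^k\mathbb C^n .$$
*If $k\ge2$ and $n\ge3$, then $\mathfrak b^2$ acts nontrivially on $P_k$ and on $P_k^*$. Otherwise $P_k\cong P_k^*$.*

*Proof.* By Pieri's rule, the part of $P_k$ of degree $j$ in $\eta$ is an irreducible $\mathfrak{sl}_n$-module for $0\le j\le\min(k,n-1)$, and it is zero for larger $j$. Its highest weight vector is $v_j=\eta_1\cdots\eta_ju_n^{k-j}$. These parts differ from one another in highest weight or in parity.

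The operator $b_{j+1,n}$ sends $v_j$ to a nonzero multiple of $v_{j+1}$, and $a_{j+1,n}$ sends $v_{j+1}$ to $\pm v_j$. This proves irreducibility. The other statements follow by inspecting the parts and using Lemma 3.1. ∎

**Proposition 3.3.** *If $b_{11}b_{12}b_{22}$ annihilates an irreducible $\mathfrak s$-module $V$, then $V$ is isomorphic to some $P_k$ or $P_k^*$.*

*Proof.* For $n=2$ every irreducible module is some $P_k$, so let $n\ge3$. Put $F=V^{\mathfrak b}$ and $h=e_{11}-e_{22}$. For $v\in F$, the relations (3.1) give in turn
$$
\begin{aligned}
b_{22}\,a_{12}a_{13}a_{23}v&=2(a_{12}a_{13}e_{23}-a_{13}a_{23}e_{21})v,\\
b_{11}b_{22}\,a_{12}a_{13}a_{23}v&=4\big((a_{13}e_{12}-a_{12}e_{13}-a_{23})e_{23}-a_{23}e_{13}e_{21}\big)v,\\
b_{12}b_{11}b_{22}\,a_{12}a_{13}a_{23}v&=4\Theta v,
\end{aligned}
$$
where $\Theta=e_{23}^2e_{12}-e_{13}^2e_{21}+e_{13}e_{23}h$. Hence $\Theta F=0$.

Let $v\in F$ be a lowest weight vector for $\mathfrak{sl}_3$, with $hv=-mv$ and $(e_{22}-e_{33})v=-lv$. Then
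$$e_{32}\Theta v=(2l+m)e_{23}e_{12}v-m(l-1)e_{13}v,\qquad e_{31}e_{32}\Theta v=-lm(l+m+1)v .$$
So $lm=0$ for every $\mathfrak{sl}_3$-component of $F$. By conjugation the same holds for any three indices.

It follows that the highest weight of $F$ has at most two distinct entries. Suppose it is $(c^r,0^{n-r})$ with $c\ge2$ and $2\le r\le n-2$. Then the restriction of $F$ to $\mathfrak{gl}_{n-1}$ contains the highest weight $(c^{r-1},1,0^{n-r-1})$. This has three distinct entries, which is impossible.

Thus $F$ is an exterior power of $\mathbb C^n$, or a symmetric power of $\mathbb C^n$ or of its dual. Now apply Lemma 3.1 and Proposition 3.2. ∎

## 4. Morphisms between Verma modules

By Lemma 3.1 and the PBW theorem, every Verma module over $L$ is the restriction of a Verma module $M(V)=U(G_{<0})\otimes V$ over $G$. We grade it so that $V$ has degree $0$ and $G_{-j}$ raises the degree by $j$. Its *reduction*
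$$\overline M(V)=M(V)/\partial M(V)=R\otimes V$$
is the Verma module over $HO(n,n)$ induced from $V$.

Let $\delta(X)=\operatorname{str}(\operatorname{ad}X|_{G_{<0}})$ for $X\in G_0$. This character vanishes on $\mathfrak s$. It takes the value $-2n$ on $X_\Phi=\sum e_{ii}$, and the value $2$ on $X_\tau$. Put
$$A_k=P_k^*,\qquad B_k=P_k\otimes\mathbb C_\delta .$$
A *half-density module* is a one-dimensional $G_0$-module on which $\mathfrak{pe}(n)$ acts by $\delta/2$. For $KO$ these form a one-parameter family.

We use the duality theorem of [Ch] and [CCK1]. Taking formal adjoints sends a morphism $M(V)\to M(V')$ to a morphism $M(V'^*\otimes\mathbb C_\delta)\to M(V^*\otimes\mathbb C_\delta)$ of the same degree, and it reverses compositions.

**Proposition 4.1.** *There are complexes of $G$-modules*
$$\mathcal A:\ \cdots\xrightarrow{d^*}M(A_1)\xrightarrow{d^*}M(A_0)\to0,\qquad \mathcal B:\ 0\to M(B_0)\xrightarrow{d}M(B_1)\xrightarrow{d}\cdots$$
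*whose differentials are nonzero of degree 1. Up to signs, the reduction of each differential is $\sum(p_i\eta_i+\theta_iu_i)$, where $\eta_i,u_i$ act on $P$ by multiplication and on $P^*$ by transposition.*

*Proof.* The dual of $M(V)$ is the module of formal tensor fields with fibre $V^*$. Consider differential forms modulo the differential ideal generated by $\omega$ if $G=HO$, and by $\gamma$ if $G=KO$. Since $d\gamma=2\omega$, in both cases these are the tensor fields with fibre $\Omega/\omega\Omega$.

On them the exterior derivative has the form $\sum(\eta_iD_i+u_iD_i')$, for certain vector fields $D_i,D_i'$. Because $\ker\omega$ is an ideal, it descends to the tensor fields with fibre $P$. The complex $\mathcal A$ is the dual of the resulting complex, and $\mathcal B$ is the adjoint of $\mathcal A$. ∎

**Proposition 4.2.** *Every half-density module $D$ admits a morphism $M(D')\to M(D)$ of degree 2 whose reduction is multiplication by $\Delta$. Here $D'$ is a half-density module, and $D\mapsto D'$ is a bijection.*

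*Proof.* For $HO$ this is the invariance of the odd Laplacian on half-densities [Kh]. For $KO$, let $\Delta'\in U(G_{<0})$ be the symmetrization of $\Delta$. The vectors $w_c=(\Delta'+c\partial)\otimes1$ are eigenvectors of $G_0$.

Let $f$ be cubic or quartic in $x,\xi$. Then $X_fw_c$ has degree at most 1 and its reduction is zero, so it vanishes.

For linear $g$, the map $g\mapsto X_{\tau g}w_c$ intertwines two irreducible $\mathfrak{pe}(n)$-modules. It is therefore a scalar multiple of $g\mapsto X_g\otimes 1$, with the usual sign conventions. Since $[\partial,X_{\tau g}]=X_g$, the scalar is a nonconstant affine function of $c$. So it vanishes for one value of $c$.

The space $G_2$ is spanned by $[G_1,G_1]$ and the quartic Hamiltonians. Hence $G_{>0}w_c=0$ for this $c$. ∎

We denote this morphism by $\Delta$, and we call $d^*$, $d$ and $\Delta$ the *basic morphisms*.

## 5. Plane waves

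**Lemma 5.1.** *If $M(V)$ is degenerate over $L$, then it has a proper nonzero graded submodule over $\operatorname{gr}L$. The reduction $\overline K\subset R\otimes V$ of any nonzero graded submodule $K$ is nonzero.*

*Proof.* The components of top degree of the elements of a proper nonzero submodule span a graded $\operatorname{gr}L$-submodule. It is nonzero and does not meet $V$.

For the second claim, suppose $0\ne\partial w\in K$. Then $\bar w\neq0$. Choose $Y\in\operatorname{gr}L$ with $[\partial,Y]=p_1$. The reduction of $Y\partial w$ is $\pm p_1\bar w\ne0$. ∎

We now extend scalars to a polynomial superalgebra in sufficiently many even and odd indeterminates. A *point* is an even linear form in $x,\xi$. Let
$$s=\sum(s_ix_i+\alpha_i\xi_i)$$
be the generic point. Let $t$ be a further even indeterminate and $\varepsilon$ a further odd one.

For a point $q$ put $X(q)=X_{e^q}$. The rule $[v,X(q)]=-v(q)X(q)$ identifies $v\in G_{-1}$ with a linear function on points. Elements of $R\otimes V$ thus become polynomial maps $w(y)$ with values in $V$. We claim that
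$$(X(q)w)(y)=\big(\ell(q,y)+E(q)\big)\,w(y+q).\tag{5.1}$$
Here $\ell(q,y)=X_q(y)$, and $E(q)$ is the action of $X_{q^2/2}$ on $V$. It is enough to check this for $w=e^v\otimes v_0$ with $v$ even, and there it follows from $X(q)e^v=e^{v(q)}e^vX(q)$.

The bilinear form $\ell$ pairs $x_i$ with $\xi_i$ only. Also $E(\sum s_ix_i)=\pm\frac12\sum s_is_jb_{ij}$.

Call a monomial in $x,\xi$ *admissible* if it is divisible by no $x_i\xi_i$ and not by $\xi_1\cdots\xi_n$. Call a point $q$ admissible if only admissible monomials occur in $e^q$. In that case all coefficients of $X(q)$ lie in $\operatorname{gr}L$. The points
$$q_1=tx_1+\sum_{k\ge2}\alpha_k\xi_k,\qquad q_2=tx_2+\alpha_1\xi_1,\qquad q_3=-t(x_1+x_2)+\sum s_ix_i\tag{5.2}$$
are admissible, and their sum is $s$.

A graded $R$-submodule of $R\otimes V$ is *stable* if it is preserved by $\mathfrak s$ and by $X(q)$ for all admissible $q$. The reduction of a graded submodule of $M(V)$ is stable.

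**Lemma 5.2.** *Let $N$ be an $\mathfrak s$-submodule of $R\otimes V$.*

(a) *If $N\ne0$ and a linear map defined on $V$ kills $w(s)$ for all $w\in N$, then this map is zero.*

(b) *Finitely many nonzero stable subspaces have nonzero intersection.*

(c) *If $\alpha_1w(q_1)=0$ for all $w\in N$, then $\Delta N=0$.*

*Proof.* (a) The coefficients of the elements of $N$ span a nonzero $\mathfrak s$-submodule of $V$.

(b) Let $N$ be stable and nonzero. Multiplying by $\theta$'s and then applying $b$'s, we see that
$$N'=\{w\in\mathbb C[p]\otimes V^{\mathfrak b}:\ \theta_1\cdots\theta_nw\in N\}$$
is nonzero. It is an $SL_n$-invariant $\mathbb C[p]$-module, so its values form a nonzero homogeneous vector bundle on $\mathbb C^n\setminus0$.

The stabilizer of a fixed nonzero vector contains a maximal unipotent subgroup. The line in $V^{\mathfrak b}$ fixed by this subgroup lies in the fibre of every such bundle. Hence finitely many of these bundles intersect in a nonzero bundle. A nonzero rational section of it has a polynomial multiple lying in all the modules $N'$.

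(c) The hypothesis says that $\Delta w$ vanishes at all points whose $x$-part is $tx_1$. Now apply $SL_n$. ∎

**Proposition 5.3.** *Let $N\subset R\otimes V$ be nonzero and stable.*

(a) *If $N$ has zero component in degree $0$, then $b_{11}b_{12}b_{22}V=0$.*

(b) *If $\Delta N=0$, then $\mathfrak b^2V=0$.*

(c) *If $n\ge3$ and $N$ has zero components in degrees $0$ and $1$, then $e_{13}b_{11}b_{22}V=0$.*

*Proof.* Let $w\in N$. In each case we find the stated operator as a coefficient and then use Lemma 5.2(a).

(a) We have $(X(q_1)X(q_2)X(q_3)w)(0)=0$. Expand this by (5.1). All the terms involving $\ell$ have degree at most 1 in $t$. So the coefficient of $t^6$ is a nonzero multiple of
$$b_{11}b_{22}(b_{11}+2b_{12}+b_{22})w(s)=2b_{11}b_{22}b_{12}w(s).$$

(b) Put $q=t(x_1+\varepsilon\xi_2)$ and $q'=tx_2$. Evaluate $\Delta X(q)X(q')w=0$ at $s-q-q'$. There $\Delta=\pm\varepsilon t^2+O(t)$. The coefficient of $t^6$ is a nonzero multiple of $\varepsilon b_{11}b_{22}w(s)$.

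(c) Since $\varepsilon^2=0$, every element of $N$ vanishes at $\varepsilon\xi_3$. Apply this to $X(q_1-\varepsilon\xi_3)X(q_2)X(q_3)w$. Of the three factors given by (5.1), only the first depends on $\varepsilon$. The coefficient of $\varepsilon t^5$ is a nonzero multiple of $e_{13}b_{22}(b_{11}+2b_{12})w(s)$. The two summands of this operator have different weights, so each is zero on $V$. ∎

## 6. Degenerate Verma modules

Suppose first that $L$ is $HO$ or $SKO$. The characters of $L_0$ are the multiples $c\chi$ of a single one. On Hamiltonians of degree 2 we take $\chi(X_f)=\Delta f$ for $HO$, and $\chi(X_f)=\partial_\tau f$ for $SKO$.

We identify all the modules $M^c=M(V\otimes\mathbb C_{c\chi})$ with $U(G_{<0})\otimes V$. An element $X\in L$ acts on $M^c$ as $X^0+cX'$, where
$$X'(e^v\otimes v_0)=\chi\big((e^{-\operatorname{ad}v}X)_0\big)\,e^v\otimes v_0\tag{6.1}$$
for even $v\in G_{<0}$. In particular, $X(q)$ does not depend on $c$ when $q$ is admissible.

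For each admissible monomial $g$, choose a term $\tilde g$, divisible by some $x_i$, such that $\Delta\tilde g=g$. Extend $g\mapsto\tilde g$ linearly. For admissible $q$ define $Y(q)=X_f$, where
$$f=\widetilde{e^q}\quad\text{for }HO,\qquad f=\tau e^q+\big((n\beta-\mathcal E)e^q\big)^{\sim}\quad\text{for }SKO .$$
This element is even, and its coefficients lie in $L$.

By (6.1), $Y(q)'$ multiplies $e^v\otimes v_0$ by $e^{v(q)}$. For $HO$ this follows from $\Delta f=e^q$. For $SKO$ it follows from $[\partial,Y(q)]=X(q)$ and the fact that $\partial$ commutes with $v$. Hence $Y(q)'$ acts on $R\otimes V$ as the shift
$$(\sigma_qw)(y)=w(y+q).$$

In the case of $SKO$, the element $Y(q)$ itself does not act on the reduction. However,
$$Z(q,q')=[\partial,Y(q)Y(q')]=X(q)Y(q')+Y(q)X(q')$$
anticommutes with $\partial$. It therefore acts on $R\otimes V$ and preserves the reductions of submodules. Its action is
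$$Z^c=Z^0+cZ',\qquad Z'(q,q')=X(q)\sigma_{q'}+\sigma_qX(q').\tag{6.2}$$

**Proposition 6.1.** (a) *If $M^c$ is degenerate for two values of $c$, then $\mathfrak b^2V=0$.*

(b) *For $HO$, the module $M^c$ is degenerate for at most two values of $c$.*

(c) *Let $L=SKO$ and $V=A_k$ with $k\ge1$, and suppose that $k=1$ or $n=2$. If $M^c$ is degenerate, then $V\otimes\mathbb C_{c\chi}$ is $A_k$ or $B_k$.*

*Proof.* For each degenerate value of $c$ under consideration, choose a proper nonzero graded submodule. Let $N$ be the intersection of their reductions. It is nonzero by Lemmas 5.1 and 5.2(b). Take $w\in N$. If we apply to $w$ a product of the operators above and evaluate at $0$, we get a polynomial in $c$ that vanishes at each of these values.

(a) For $HO$, the polynomial $(X(q_1)X(q_2)Y(q_3)w)(0)$ is affine in $c$. Hence $(X(q_1)X(q_2)\sigma_{q_3}w)(0)=0$. The coefficient of $t^4$ gives $b_{11}b_{22}w(s)=0$.

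For $SKO$ we get in the same way $(X(q_3)Z'(q_1,q_2)w)(0)=0$. The coefficient of $t^4$ gives
$$(b_{11}+2b_{12}+b_{22})(b_{11}+b_{22})w(s)=2b_{12}(b_{11}+b_{22})w(s)=0 .$$
In both cases a nonzero element of $\Lambda^2\mathfrak b$ kills $V$.

(b) Write $s=q+q'$, with $q=s_1x_1+\sum_{k\ge2}\alpha_k\xi_k$. Both points are admissible. The polynomial $(Y(q)Y(q')w)(0)$ has degree at most 2, and its coefficient of $c^2$ is $w(s)$. So it cannot have three roots unless $w=0$.

(c) As $G_0$-modules, $B_k\cong A_k\otimes\mathbb C_\psi$ for some character $\psi$. The element $X_\tau$ acts on $A_k$ by $-k$ and on $B_k$ by $k+2$. Thus $c_\beta=\psi(X_{\tau+\beta\Phi})$ is an affine function of $\beta$ that is not identically zero.

Suppose that $M^{c_0}$ is degenerate for $\beta=\beta_0$, with $c_0\notin\{0,c_{\beta_0}\}$. Let $N$ be the intersection of the reductions of three submodules: a proper nonzero one in $M^{c_0}$, the image of $d^*$ in $M(A_k)$, and the image of $d$ in $M(B_k)$. The last two do not depend on $\beta$. Put $r=x_2+\varepsilon\xi_1$. For $w\in N$ consider
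$$\varphi(\beta,c)=\Big(Z^c\big(q_1,\,-tx_1+\textstyle\sum s_ix_i\big)\,Z^c\big(tr+\alpha_1\xi_1,\,-tr\big)\,w\Big)(0).$$
This is a polynomial in $\beta$ and $c$. It has degree at most 2 in $c$, and its coefficient $\varphi_2$ of $c^2$ does not depend on $\beta$.

For every $\beta$ it vanishes at $c=0$ and at $c=c_\beta$. Hence $\varphi=\varphi_2\,c(c-c_\beta)$. Since $\varphi(\beta_0,c_0)=0$, we get $\varphi_2=0$.

By (5.1) and (6.2), the coefficient of $t^4$ in $\varphi_2$ is
$$\pm4E(x_1)E(r)w(s)=\pm b_{11}(b_{22}\pm2\varepsilon e_{21})w(s).$$
So $b_{11}e_{21}$ kills $V\cong P_k$. But $b_{11}e_{21}u_2^k=-2k\,\eta_1u_2^{k-1}$ is nonzero in $P_k$, a contradiction. ∎

We can now state the classification.

**Theorem 6.2.** *Let $L$ be any of the Lie superalgebras listed in Section 2, and let $V$ be a finite-dimensional irreducible $L_0$-module. Then $M(V)$ is degenerate if and only if $V$ is the restriction to $L_0$ of one of the following:*

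- $A_k=P_k^*$, *with* $k\ge0$;
- $B_k=P_k\otimes\mathbb C_\delta$, *with* $k\ge1$;
- *a half-density module.*

*In particular, for $SKO$ and $\widetilde{SKO}$ every one-dimensional $V$ gives a degenerate module.*

*Proof.* Each of these modules is degenerate, since it contains the image of a basic morphism.

Conversely, let $M(V)$ be degenerate. By Lemma 5.1 we may replace $L$ by $\operatorname{gr}L$. By Propositions 5.3(a) and 3.3, the restriction of $V$ to $\mathfrak s$ is $P_k$ or $P_k^*$. This settles $SHO$ and $SHO'$.

Let $L$ be $HO$ or $SKO$, and suppose $k\ge2$ and $n\ge3$. By Propositions 3.2 and 6.1(a), at most one twist of $V$ is degenerate. One of $A_k$, $B_k$ is such a twist, so $V$ equals it.

In the remaining cases for $SKO$, we use Proposition 6.1(c) if $k\ge1$. If $k=0$, then $V$ is the restriction of a half-density module.

In the remaining cases for $HO$, it suffices by Proposition 6.1(b) to exhibit two distinct degenerate twists. For $k=0$ they are the trivial module and $\mathbb C_{\delta/2}$. For $k\ge1$ they are $A_k$ and $B_k$. These differ, because $X_\Phi$ acts on their $\mathfrak b$-invariants by $k$ and by $2-k-2n$.

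Finally, let $L=KO$. Then $M(V)$ is degenerate over $SKO(n,n+1;\beta)$ for every $\beta\ne0$. If $\dim V>1$, one of $A_k$, $B_k$ agrees with $V$ for two values of $\beta$. It then agrees with $V$ on all of $G_0$.

If $\dim V=1$, let $K$ be a proper nonzero graded submodule. Its reduction is a proper nonzero $HO$-submodule, so $\mathfrak{pe}(n)$ acts on $V$ by $\delta/2$ or by $0$. In the latter case, take $0\neq w\in\overline K$. The part of $(X(s)w)(y)$ linear in $y$ is $\ell(s,y)w(s)\ne0$. Hence $K\supset G_{-1}\otimes V$. Then $G_0=[G_1,G_{-1}]$ kills $V$, and $V=A_0$. ∎

**Remark 6.3.** The same argument applies to $E(4,4)$. Its divergence-free vector fields and closed one-forms make up a subalgebra containing $E(4,4)_{-1}$. This subalgebra is isomorphic to the part of $SHO(4,4)$ of degree at most 1 in $\xi$.

The coefficient of $t^6$ in $X(q_1)X(q_2)X(q_3)$ is a nonzero multiple of $b_{11}b_{12}b_{22}\sigma_s$, and its part linear in $s$ involves only this subalgebra. That part lowers the degree by one, so it kills the lowest component of any proper nonzero graded submodule. Hence $b_{11}b_{12}b_{22}V=0$.

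The proof of Proposition 3.3 uses only copies of $\mathfrak{spe}(3)$, over which the central extension $E(4,4)_0$ splits. So the highest weight of $V$ is $(a,0,0)$, $(0,1,0)$ or $(0,0,c)$. This recovers, without a computer, the completeness of the list of degenerate modules in [CCK3].

## 7. Irreducible quotients

From now on $n\ge3$. For $L\ne G$, the trivial $L_0$-module $A_0$ is the restriction of a half-density module. Comparing eigenvalues of $X_{\tau+\beta\Phi}$ shows that $A_1\cong B_1$ over $L_0$ exactly when $L$ is $SHO$, $\widetilde{SHO}$ or $SKO(n,n+1;2/n)$.

Let $V$ be a nontrivial $L_0$-module in the list of Theorem 6.2. Let $\varphi_V$ be the basic morphism with source $M(V)$, except in two cases:

(i) if $L\ne G$ and $V\cong A_1$, let $\varphi_V=\Delta\circ d^*$;

(ii) if $A_1\cong B_1$ and $V\cong A_2$, let $\varphi_V=d\circ d^*$.

Both compositions are nonzero. This is clear in (i). In (ii), the image of $d^*$ contains $\theta_1\otimes\eta_1$, and the image of this vector under $d$ has the term $\pm\theta_1p_2\otimes\eta_1\eta_2$.

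For graded $L$, let $I(V)$ be the quotient of $M(V)$ by its maximal graded submodule.

**Theorem 7.1.** *The image of $\varphi_V$ is an irreducible $L$-module. For graded $L$ it is isomorphic to $I(V)$.*

*Proof.* Suppose first that $L$ is graded. Let $N$ be the reduction of the maximal graded submodule. We show that the reduction of $\varphi_V$ kills $N$. By Lemma 5.1, $\varphi_V$ then kills that submodule.

For $w\in N$, evaluating (5.1) at $0$ gives
$$E(q)w(q)=0.\tag{7.1}$$
This holds for admissible $q$, and for all $q$ if $L=G$.

On $\Omega$, the operator $E(q)$ is, up to sign, the contraction $\iota_q$ along $X_q$ followed by multiplication by $dq$. The map $\iota_q:\Omega^k\to\Omega^{k-1}$ is onto once the coefficient of $x_1$ in $q$ is inverted.

We identify $A_1$ with $P_1$ as $\mathfrak s$-modules, and write $w_1$ for the coefficient of $u_1$ in $w\in R\otimes P_1$. By (5.1), $Z'(x_1,-x_1)=\pm1\otimes b_{11}$. Hence
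$$Z'(x_1,-x_1)w=\pm2\,w_1\eta_1 .\tag{7.2}$$

*Case $V=A_k$.* Since $\iota_q$ is onto, (7.1) says that $(d^*w)(q)=0$. If $L=G$, this finishes the case. In general Lemma 5.2(c) gives $\Delta K=0$, where $K=d^*N$.

For $k=1$ this is the claim. For $k\ge3$, Propositions 5.3(b) and 3.2 give $K=0$.

For $k=2$, the stable subspace $dK\subset R\otimes P_2$ is killed by $\Delta$. So $dK=0$ by the same propositions. This settles (ii).

It remains to treat $k=2$ for $SKO$ with $\beta\ne2/n$, that is, with $c_\beta\neq0$. Here $K$ is preserved by $Z^0$, and $\ker d$ is preserved by $Z^{c_\beta}$. Hence $dZ'K=0$. By (7.2), $d(w_1\eta_1)=0$ for all $w\in K$. Its coefficient of $\eta_1\eta_2$ is $\pm p_2w_1$, so $w_1=0$. Lemma 5.2(a) gives $K=0$.

*Case $V=B_k$.* Put $K=dN$. It has zero components in degrees $0$ and $1$.

If $k\ge2$, then $e_{13}b_{11}b_{22}$ sends $u_1^2u_2u_3^{k-2}$ to a nonzero multiple of $\eta_1\eta_2u_3^{k-1}$, which is nonzero in $P_{k+1}$. So $K=0$ by Proposition 5.3(c).

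Let $k=1$ and $B_1\not\cong A_1$. By Proposition 5.3(b) it suffices to show that $\Delta K=0$.

If $L=G$, then $E(q)=\pm dq\,\iota_q+c\Delta(q)$ with $c\ne0$. Multiplying (7.1) by $dq$ gives $\Delta\,dw=0$.

If $L=SKO$, the previous case shows that $\Delta d^*N=0$. The kernel of $\Delta d^*$ is preserved by $Z^0$, and $N$ is preserved by $Z^{c_\beta}$. Hence $\Delta d^*Z'N=0$, and (7.2) gives $\Delta\theta_1w_1=0$ for $w\in N$. Now $\pm\theta_1w_1$ is the coefficient of $u_1^2$ in $dw$. So Lemma 5.2(a), applied to $\Delta K$, gives $\Delta K=0$.

*Case $\dim V=1$.* If $L=G$, then $E(q)$ is a nonzero multiple of $\Delta(q)$, and (7.1) gives $\Delta N=0$.

If $L=SKO$, then $V=\mathbb C_{c\chi}$ with $c\ne0$. Since $M(A_0)$ has the trivial quotient, $Z^0$ preserves the elements without constant term. Therefore
$$0=(Z'(q_1,\alpha_1\xi_1)w)(0)=\pm t\alpha_1w(q_1).$$
Lemma 5.2(c) gives $\Delta N=0$.

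We have shown that, for graded $L$, the image $J$ of $\varphi_V$ has no proper nonzero graded submodule. Any two nonzero graded submodules of a Verma module intersect. For $G=HO$ this is Lemma 5.2(b), and for $G=KO$ one multiplies the intersection of the reductions by $\partial$. So $J$ lies in every nonzero graded submodule of the target.

Now let $L$ be arbitrary, and let $K$ be a nonzero submodule of $\operatorname{im}\varphi_V$. Let $m$ be the degree of $\varphi_V$, and let $F$ be the part of the target of degree less than $m$. The associated graded of $K$ contains the module $J$ formed for $\operatorname{gr}L$. Hence $K\cap(\varphi_V(V)\oplus F)$ projects onto $\varphi_V(V)$.

If $K\cap\varphi_V(V)$ were zero, $V$ would be a composition factor of the $L_{\ge0}$-module $F\cap\operatorname{im}\varphi_V$. But $\operatorname{im}\varphi_V$ lies in the image of the last basic morphism used. That image meets $F$ in a line in case (i), in a copy of $B_1$ in case (ii), and in zero otherwise. So $K$ contains $\varphi_V(V)$, and $K=\operatorname{im}\varphi_V$. ∎

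**Corollary 7.2.** *For $HO(n,n)$ and $KO(n,n+1)$ with $n\geq3$, every morphism of positive degree between Verma modules is a multiple of a basic one.*

*Proof.* The target of a nonzero such morphism is degenerate, so it receives a basic morphism. The image $J$ of the latter is irreducible, by Theorem 7.1 or, when the source is $M(B_0)$, by Theorem 6.2. Thus $J$ lies in the image of the given morphism, whose degree is therefore at most that of the basic one. If the degrees are equal, the two morphisms are proportional.

Otherwise we have a morphism of degree 1 into $M(D)$, with $D$ a half-density module. This would force $[G_1,G_{-1}]=G_0$ to kill $D$, which is false. ∎

## 8. Homology of the complexes

Place $A_k$ in degree $k$ and $B_k$ in degree $-k$, so that the differentials of $\mathcal A$ and $\mathcal B$ preserve the degree. Let $\operatorname{ch}$ denote the graded $\mathfrak{sl}_n$-character, with $z$ recording the degree. In $R$ we have $\ker\Delta=\Delta R\oplus\mathbb C\theta_1\cdots\theta_n$. Hence
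$$\rho:=\operatorname{ch}\Delta R=\frac{z^2(\operatorname{ch}R-z^n)}{1+z^2}.$$

**Theorem 8.1.** *Let $n\ge3$. The nonzero homology groups of $\mathcal A$ and $\mathcal B$ have the following characters.*

| | $G=HO$ | $G=KO$ |
|---|---|---|
| $H_0(\mathcal A)$ | $1$ | $1$ |
| $H_k(\mathcal A)$, $1\le k\le n-2$ | $z^{2k}$ | $0$ |
| $H_{n-1}(\mathcal A)$ | $z^{n-2}\rho+z^{2n-2}$ | $z^{n-2}(1+z^2)\rho+z^{2n}$ |
| $H^{n-1}(\mathcal B)$ | $z^{-n}\rho$ | $z^{-n}(1+z^2)\rho$ |

*Proof.* Let $G=HO$. We treat together two complexes $C=R'\otimes\Omega$, each with differential $\sum(\eta_iD_i+u_iD_i')$.

- The *de Rham complex*: $R'=\mathbb C[x,\xi]$, and $D_i,D'_i$ are the partial derivatives. Its cohomology is $\mathbb C$ in degree $0$.
- The *Koszul complex*: $R'=R$, $D_i=p_i$ and $D'_i=\theta_i$. Its cohomology is spanned by $\theta_1\cdots\theta_n\eta_1\cdots\eta_n$.

In both cases $\ker\Delta=\Delta R'\oplus\mathbb Cv$, where $v$ is the product of the odd variables of $R'$. The complex $\mathcal P=R'\otimes P$ is the graded dual of $\mathcal A$ in the first case, and it is $\mathcal B$ in the second.

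With $\mathcal Q=C/\omega C$ we have exact sequences
$$0\to\mathcal P[-2]\xrightarrow{\ \omega\ }C\to\mathcal Q\to0,\qquad 0\to R'\eta_1\cdots\eta_n\to\mathcal Q\to\mathcal P\to0 .$$
The first gives connecting maps $\kappa:H^k(\mathcal Q)\to H^{k-1}(\mathcal P)$. The second gives $H^k(\mathcal Q)=H^k(\mathcal P)$ for $k\ne n-1,n$, together with an exact sequence
$$0\to H^{n-1}(\mathcal Q)\to H^{n-1}(\mathcal P)\xrightarrow{e}R'\xrightarrow{i}H^n(\mathcal Q)\to H^n(\mathcal P)\to0 .$$

The class $\kappa i(f)$ is represented by $\sum\pm(D'_jf)\,\partial_{\eta_j}(\eta_1\cdots\eta_n)$. Applying the differential gives $e\kappa i=\pm\Delta$. This is Ševera's description of the odd Laplacian [Sev]. In particular,
$$\Delta R'\subset\operatorname{im}e=\ker i\subset\ker\Delta .$$

In the de Rham case, $\kappa$ is bijective for $k\ge1$. Put $\lambda=\sum\xi_i\eta_i$. Then $\kappa(\lambda^k)=k\lambda^{k-1}$. So $\lambda^k$ spans $H^k(\mathcal P)$ for $k\le n-2$, and $\lambda^{n-1}$ spans $\ker e$. Also $\kappa i(v)$ is a nonzero multiple of $\lambda^{n-1}$. It follows that $\operatorname{im}e=\Delta R'$ and that $\kappa i$ is onto. Thus $i$ is onto, and $H^{n-1}(\mathcal P)\cong R'/\Delta R'$.

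In the Koszul case, induction on $k$ gives $H^k(\mathcal P)=0$ for $k\le n-2$, and $H^{n-1}(\mathcal Q)=0$. So $e$ is injective. The kernel of $\kappa$ on $H^n(\mathcal Q)$ is spanned by $i(v)\ne0$. Again $\operatorname{im}e=\Delta R'$ and $i$ is onto. Here $H^{n-1}(\mathcal P)\cong\Delta R$.

In both cases $H^n(\mathcal P)=0$. For $k>n$ we have $H^k(\mathcal P)\cong H^{k-1}(\mathcal P)$, so these groups vanish too. Since $\omega$ has degree 2 in the de Rham case, keeping track of degrees gives the first column.

Now let $G=KO$. The complex $\mathcal B$ is an extension of its reduction by $\partial\mathcal B$, and both have cohomology only at $k=n-1$. This gives the last entry.

The dual of $\mathcal A$ is $\mathcal P\oplus\tau\mathcal P$. Modulo $\gamma$ we have $d\tau=-2\lambda-d\Phi$, so the connecting map is multiplication by a nonzero multiple of $\lambda$. It is bijective from $H^k(\mathcal P)$ to $H^{k+1}(\mathcal P)$ for $k\le n-3$. For $k=n-2$ it is injective, with cokernel $R'/\ker\Delta$. What remains is $\mathbb C$ at $k=0$, and $R'/\ker\Delta\oplus\tau(R'/\Delta R')$ at $k=n-1$. ∎

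Theorems 7.1 and 8.1 now give the following character formulas.

**Corollary 8.2.** *Let $L$ be graded, $n\ge3$ and $k\ge1$. Outside cases* (i) *and* (ii) *of Section 7,*
$$\operatorname{ch}I(A_k)=\sum_{j\ge k}(-1)^{j-k}\big(\operatorname{ch}M(A_j)-\operatorname{ch}H_j(\mathcal A)\big),$$
$$\operatorname{ch}I(B_k)=\sum_{j=0}^k(-1)^{k-j}\big(\operatorname{ch}M(B_j)-\operatorname{ch}H^j(\mathcal B)\big).$$

## References

[BDK] B. Bakalov, A. D'Andrea, V. Kac, Irreducible modules over finite simple Lie pseudoalgebras I, *Adv. Math.* 204 (2006).

[BF] Y. Billig, V. Futorny, Classification of irreducible representations of Lie algebra of vector fields on a torus, *J. Reine Angew. Math.* 720 (2016).

[BKL] C. Boyallian, V. Kac, J. Liberati, Irreducible modules over finite simple Lie conformal superalgebras of type K, arXiv:1003.4420; Classification of finite irreducible modules over the Lie conformal superalgebra $CK_6$, arXiv:1110.3972.

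[BKLR] C. Boyallian, V. Kac, J. Liberati, A. Rudakov, Representations of simple finite Lie conformal superalgebras of type W and S, arXiv:1003.4416.

[CCK1] N. Cantarini, F. Caselli, V. Kac, Lie conformal superalgebras and duality of modules over linearly compact Lie superalgebras, *Adv. Math.* 378 (2021).

[CCK2] N. Cantarini, F. Caselli, V. Kac, Classification of degenerate Verma modules for $E(5,10)$, arXiv:2008.00721.

[CCK3] N. Cantarini, F. Caselli, V. Kac, Classification of degenerate Verma modules over $E(4,4)$, arXiv:2603.16507.

[CCK4] N. Cantarini, F. Caselli, V. Kac, Degenerate Verma modules over the Lie superalgebra $E(3,8)$: a complete classification of singular vectors and morphisms, arXiv:2611.38751.

[Ch] S. Chemla, Poincaré duality for $k$-$A$ Lie superalgebras, *Bull. Soc. Math. France* 122 (1994).

[CK] N. Cantarini, V. Kac, Infinite-dimensional primitive linearly compact Lie superalgebras, *Adv. Math.* 207 (2006).

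[GLS] P. Grozman, D. Leites, I. Shchepochkina, Invariant operators on supermanifolds and Standard Models, arXiv:math/0202193.

[K] V. Kac, Classification of infinite-dimensional simple linearly compact Lie superalgebras, *Adv. Math.* 139 (1998).

[Kh] H. Khudaverdian, Semidensities on odd symplectic supermanifolds, *Comm. Math. Phys.* 247 (2004).

[Ko1] Yu. Kochetkov, Irreducible induced representations of Lie superalgebras of the series $M$ and $SM$, *Russian Math. Surveys* 39:3 (1984), 205–206.

[Ko2] Yu. Kochetkov, Singular vectors and discrete modules, *Russian Math. Surveys* 41:5 (1986), 145–146.

[KR] V. Kac, A. Rudakov, Representations of the exceptional Lie superalgebra $E(3,6)$, I and II, arXiv:math-ph/0012049 and math-ph/0012050; Complexes of modules over exceptional Lie superalgebras $E(3,8)$ and $E(5,10)$, arXiv:math-ph/0112022.

[R] A. Rudakov, Irreducible representations of infinite-dimensional Lie algebras of Cartan type, *Math. USSR-Izv.* 8 (1974).

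[Se] V. Serganova, On representations of the Lie superalgebra $p(n)$, *J. Algebra* 258 (2002).

[Sev] P. Ševera, On the origin of the BV operator on odd symplectic supermanifolds, *Lett. Math. Phys.* 78 (2006).

[Sh] G. Shmelev, Differential operators that are invariant with respect to the Lie superalgebra $H(2,2;\lambda)$ and its irreducible representations, *C. R. Acad. Bulgare Sci.* 35 (1982).
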